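# The exact worst-case error rate of the multilayer knockoff filter

Claude

*Autonomous unpublished manuscript*

**Abstract.** The multilayer knockoff filter of Katsevich and Sabatti (2019) selects variables and groups of variables simultaneously. Its false discovery rate (FDR) in each layer is at most 1.93 times the nominal level, and the factor is often omitted in practice. We determine the worst-case FDR exactly, for every nominal level, every number of null groups and every number of layers $M\ge2$. The worst case is approached in Gaussian linear models by the standard implementation, with equicorrelated group knockoffs and lasso statistics. The uncorrected filter therefore fails to control the FDR at every level: at nominal level 0.2 its FDR can exceed 0.36. We give a formula for the optimal multiplier and obtain the corresponding result for the modified FDR. We also prove that no multiplier is needed when the null statistics are i.i.d. and the other statistics depend positively on them.

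## 1. Introduction

### 1.1. A motivating example

A geneticist wants to report a list of variants and a matching list of genes, each with FDR at most 0.2. The multilayer knockoff filter (MKF) of Katsevich and Sabatti (2019) was designed for this task, but it leaves her with a choice. The theorem in that paper asks her to divide the target level by 1.93, which costs discoveries. Its simulations show no need for the division, and its authors recommend omitting it. She would like to know how large the FDR can really be, and when the correction can safely be dropped.

### 1.2. Statistical challenges

**Thresholds that are not stopping times.** The guarantee for the single-layer knockoff filter (Barber and Candès, 2015) rests on optional stopping. In the MKF, each threshold depends on all the layers. Katsevich and Sabatti therefore take a supremum over thresholds, and this step produces the factor 1.93. Later work has either avoided the factor by changing the procedure (Gablenz and Sabatti, 2025; Yu et al., 2024), or inherited it while suggesting that it may be unnecessary in practice (Gu, Chen and He, 2024).

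**Statistics that come from one data set.** Arbitrary random variables can be arranged so that one layer steers another to its worst threshold. This says little about the method in use, where every layer is computed from the same response by the same lasso recipe. That structure might well exclude the worst case. To show that it does not, one must build a regression problem in which the lasso in one layer recovers the null signs of another.

### 1.3. Our contribution

We replace the bound of Katsevich and Sabatti by the exact worst case, under their assumption alone. We then show that restricting attention to the lasso statistics of their simulations does not lower it. Finally, we give a condition under which the factor is 1.

Section 2 fixes notation. Section 3 contains the sharp bound and the optimal multiplier. Section 4 treats positive dependence. The appendices contain the constructions and the random walk calculation.

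## 2. Problem setup and background

### 2.1. The multilayer knockoff filter

There are $N$ variables and $M$ partitions of them, called layers. Let $g(j,m)$ be the group containing variable $j$ in layer $m$, and let $\mathcal H_0^m$ be the set of groups in that layer containing only null variables. Each group has a statistic $W_g^m$. Layer $m$ has the *sign-flip property* if, given the magnitudes in that layer, its nonzero null statistics have independent fair signs.

For $\mathbf t\in(0,\infty)^M$, put
$$\mathcal S(\mathbf t)=\{j: W^m_{g(j,m)}\ge t_m\text{ for all }m\},$$
and let $\mathcal S_m(\mathbf t)$ be the set of groups in layer $m$ that meet $\mathcal S(\mathbf t)$. Fix levels $q_m\in(0,1)$, a multiplier $c>0$ and an offset $a\in\{0,1\}$. Write $\alpha_m=q_m/c$. We call $\mathbf t$ *feasible* if
$$a+|\{g:W_g^m\le -t_m\}|\le\alpha_m|\mathcal S_m(\mathbf t)|\quad\text{for all }m. \tag{1}$$

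The coordinatewise minimum of two feasible vectors is feasible, so there is a largest feasible selection set. The filter returns this set, or the empty set if nothing is feasible. It is called MKF($c$)+ when $a=1$ and MKF($c$) when $a=0$.

Let $R_m$ be the number of groups selected in layer $m$, and $V_m$ the number of these that are null. With $0/0=0$, we study
$$\mathbb E\left[\frac{V_m}{d+R_m}\right],\qquad d\ge0.$$
The choice $d=0$ gives $\mathrm{FDR}_m$, and $d>0$ gives a modified FDR. Theorem 1 of Katsevich and Sabatti (2019) states that MKF($c$)+ has $\mathrm{FDR}_m\le1.93\,\alpha_m$ under the sign-flip property.

### 2.2. The standard lasso statistics

Let $\mathbf y=\mathbf X\boldsymbol\beta+\boldsymbol\xi$ with $\boldsymbol\xi\sim N(0,\mathbf I)$. The matrix $\mathbf X$ has $N$ linearly independent unit columns and at least $2N$ rows. Put $\boldsymbol\Sigma=\mathbf X^T\mathbf X$.

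For a given layer, let $\mathbf B$ be obtained from $\boldsymbol\Sigma$ by setting the entries between different groups to zero. The equicorrelated group knockoffs of Dai and Barber (2016) satisfy
$$\widetilde{\mathbf X}^T\widetilde{\mathbf X}=\boldsymbol\Sigma,\qquad \mathbf X^T\widetilde{\mathbf X}=\boldsymbol\Sigma-\gamma\mathbf B,\qquad \gamma=\min\{1,2\lambda_{\min}(\mathbf B^{-1/2}\boldsymbol\Sigma\mathbf B^{-1/2})\}. \tag{2}$$

Run the lasso of $\mathbf y$ on $[\mathbf X\ \widetilde{\mathbf X}]$. Let $Z_g$ be the supremum of the penalties $\lambda$ at which some original column of group $g$ has a nonzero coefficient. Define $\widetilde Z_g$ likewise for the knockoffs. The *standard statistics* are
$$W_g=\max(Z_g,\widetilde Z_g)\,\mathrm{sgn}(Z_g-\widetilde Z_g).$$
They have the sign-flip property, and they are the statistics used in the simulations of Katsevich and Sabatti.

## 3. The worst case of the multilayer knockoff filter

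### 3.1. Theoretical guarantees

Let $\sigma_1,\sigma_2,\dots$ be independent fair signs. Let $V_k^+$ and $V_k^-$ count the positive and negative signs among the first $k$. Define
$$\varphi_k(\sigma)=\frac{V_k^+}{d+\max\{V_k^+,\lceil(a+V_k^-)/\alpha\rceil\}},\qquad \Phi_n(\alpha;a,d)=\mathbb E\Big[\max_{0\le k\le n}\varphi_k(\sigma)\Big]. \tag{3}$$

**Theorem 1.** *Fix $M\ge2$, a layer $m$, an integer $n\ge1$, and any $q_1,\dots,q_M,c,a,d$ as above.*

*(i) If layer $m$ has $n$ null groups and the sign-flip property, then*
$$\mathbb E\left[\frac{V_m}{d+R_m}\right]\le\Phi_n(q_m/c;a,d).$$

*(ii) For every $\iota>0$ there are $\mathbf X$, $\boldsymbol\beta$ and $M$ partitions, with $n$ null groups in layer $m$, for which the standard statistics give*
$$\mathbb E\left[\frac{V_m}{d+R_m}\right]\ge\Phi_n(q_m/c;a,d)-\iota .$$
*This holds for every choice of knockoff matrices that satisfies (2) and is independent of $\boldsymbol\xi$.*

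The main work lies in the following lemma, proved in Appendix A. It says that the lasso in a second layer can make the number of available true discoveries any prescribed function of the null signs in the first. We call a group positive or negative according to the sign of its statistic.

**Lemma 1.** *Let $L:\{\pm1\}^n\to\{0,1,2,\dots\}$ and $\iota>0$. There is an integer $p$ such that, for every integer $H\ge1$, there is a linear model with two layers as follows. Layer 1 has null groups $F_1,\dots,F_n$ and non-null groups $F_{n+1},G_1,\dots,G_p$. There are independent fair signs $\sigma=(\sigma_1,\dots,\sigma_n)$, determined by $\boldsymbol\xi$, such that for any knockoffs as in Theorem 1(ii) the standard statistics have these properties with probability at least $1-\iota$.*

1. *In layer 1, the $G_i$ are positive and have the largest magnitudes. They are followed, in strictly decreasing order of magnitude, by $F_1,\dots,F_n$ with signs $\sigma_1,\dots,\sigma_n$, and then by $F_{n+1}$, which is negative.*
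2. *In layer 2, the statistics are nonzero and their signs are a fixed function of $\sigma$. At most $p+1$ groups are negative. There are $H$ positive groups, each of which meets all of $F_1,\dots,F_n$.*
3. *Exactly $L(\sigma)$ of the $G_i$ meet a positive group of layer 2.*

*Proof of Theorem 1.* (i) Order the nonzero null statistics of layer $m$ by decreasing magnitude, breaking ties by index. Their signs are independent fair coins, which we extend to a sequence of length $n$.

Suppose the selection is nonempty, and let $k$ of these magnitudes be at least $t_m$. Then $V_m\le V_k^+$. Since $R_m$ is an integer, (1) gives
$$R_m\ge\max\{V_m,\lceil(a+V_k^-)/\alpha_m\rceil\}.$$
The map $v\mapsto v/(d+\max\{v,r\})$ is nondecreasing, so $V_m/(d+R_m)\le\varphi_k$. Maximize over $k$ and take expectations.

(ii) Relabel the layers so that $m=1$. For each $\sigma\in\{\pm1\}^n$ with a positive entry, let $k=k(\sigma)$ maximize $\varphi_k(\sigma)$. Then $V_k^+\ge1$. Put
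$$L(\sigma)=\max\{0,\lceil(a+V_k^-)/\alpha_1\rceil-V_k^+\},$$
and put $L=0$ for the all-negative vector.

Apply Lemma 1 with error probability $\iota/M$ and with $H\ge(p+2)/\min_l\alpha_l$. Use its second partition for each of the layers $2,\dots,M$. With probability at least $1-\iota$, its conclusions hold for all these layers, which then have the same signs.

On this event, suppose that $\sigma$ has a positive entry. Take $t_1=|W^1_{F_k}|$, and for $l\ge2$ take $t_l$ to be the smallest magnitude in layer $l$. Layer 1 selects $V_k^+$ null groups and $L(\sigma)$ non-null groups, and it counts $V_k^-$ negative groups. Thus (1) holds in layer 1. Each other layer selects at least $H$ groups and counts at most $p+1$ negative groups, so (1) holds there too.

The output contains this feasible selection, so $V_1\ge V_k^+$. By properties 1 and 3, no threshold selects more than $L(\sigma)$ non-null groups in layer 1. Therefore
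$$\frac{V_1}{d+R_1}\ge\frac{V_k^+}{d+V_k^++L(\sigma)}=\max_{j\le n}\varphi_j(\sigma).$$
The maximum is at most 1, and it is 0 for the all-negative vector. Taking expectations finishes the proof. ∎

### 3.2. The optimal multiplier

Write $\Phi(\alpha)=\lim_n\Phi_n(\alpha;1,0)$. By Theorem 1, MKF($c$)+ controls the FDR in every layer and every problem **if and only if**
$$\Phi(q_m/c)\le q_m\quad\text{for all }m.$$
The criterion is the same whether one allows all statistics with the sign-flip property or only the standard ones.

To describe $\Phi$, let
$$T=\sup_{k\ge0}\frac{V_k^+}{1+V_k^-},\qquad\kappa=\mathbb E[T].$$
For $x>1$, let $\rho_x\in(1/2,1)$ solve $2\rho=1+\rho^{x+1}$. For $j\ge1$, let
$$\pi_j(x)=2^{-\lfloor jx\rfloor-j}\,\big|\{\text{integers }0\le s_1\le\dots\le s_{j-1}:\ s_i\le ix\text{ for all }i\}\big|,$$
where the count is 1 for $j=1$.

**Theorem 2.** *For $0<\alpha<1$ we have $\alpha<\Phi(\alpha)<\kappa\alpha$, and $\Phi(\alpha)/\alpha\to\kappa$ as $\alpha\to0$. Hence $\kappa$ is the smallest multiplier valid at all levels, and $c=1$ is valid at no level. If $1/\alpha$ is an integer, then $\Phi(\alpha)=\mathbb E\min\{1,\alpha T\}$. Moreover,*
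$$\kappa=\left(\int_0^1\frac{\log y}{\log\frac{1+y}2}\,dy-1\right)+\sum_{j\ge1}\int_1^\infty\pi_j(x)\big(1-\rho_x^{\,jx-\lfloor jx\rfloor}\big)\,dx. \tag{4}$$

The proof is in Appendix B. Numerical integration gives about 1.7497 for the term in parentheses, and 0.104, 0.025 and 0.011 for the first three terms of the sum. All terms are positive, so $\kappa>1.88$. The computation of Katsevich and Sabatti gives the upper bound 1.922. At nominal level 0.2, these values give
$$0.36<\Phi(0.2)<0.38 .$$

**Remark (the modified FDR).** For MKF($c$) and $d=c/q_m$, Theorem 1 bounds the modified FDR by $\kappa q_m/c$. The usual choice $d=1/q_m$ behaves differently. For $c\ge1$, Fatou's lemma gives
$$\liminf_{q\to0}\ \frac1q\lim_n\Phi_n(q/c;0,1/q)\ \ge\ \mathbb E\sup_k\frac{V_k^+}{1+cV_k^-}\ \ge\ 1+\frac1{2c}.$$
For the last step, note that the supremum is at least $1/c$ by the law of large numbers. It is also at least the length of the initial run of positive signs, which has mean 1 and is zero with probability $1/2$. So no fixed multiplier controls this criterion at all levels. The modified FDR statement in Theorem 1 of Katsevich and Sabatti (2019) should be read with $d=c/q_m$.

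The partitions in Lemma 1 are not nested. Nesting alone does not improve the bound, as the next result shows. Its proof is in Appendix C.

**Proposition 1.** *Let $M=2$ and $q_2\ge q_1$. The bound of Theorem 1(i) for layer 1 remains sharp when layer 1 consists of single variables, layer 2 consists of pairs and the design is orthonormal, provided that any valid knockoff statistics may be used.*

### 3.3. Relations with other methods

The supremum in Theorem 1(i) and the variable $T$ are due to Katsevich and Sabatti. Part (i) refines their argument by using the facts that $R_m$ is an integer and that $V_m\le R_m$. Part (ii) shows that no further refinement is possible. Katsevich and Ramdas (2020) use a similar supremum to obtain high-probability bounds.

For a single layer, Rajchert and Keich (2022) study whether the offset $a=1$ can be reduced. Zhang (2026) shows that the knockoff+ threshold can fail badly without the sign-flip property. In our examples that property holds exactly in every layer.

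The e-value filters of Gablenz and Sabatti (2025) and Yu et al. (2024) first fix a threshold within each layer. They need no multiplier, but they make different selections, and their guarantees do not apply to the MKF.

## 4. When no multiplier is needed

The p-filter of Barber and Ramdas (2017) needs no correction under positive dependence. The MKF has an analogous guarantee.

**Theorem 3.** *Let $\mathbf U=(W_g^m)_{g\in\mathcal H_0^m}$, and let $\mathbf Y$ collect all other statistics in all layers. Suppose that the entries of $\mathbf U$ are i.i.d. with a continuous law symmetric about zero. Suppose also that $\mathbb E[f(\mathbf Y)\mid\mathbf U=\mathbf u]$ is coordinatewise nondecreasing in $\mathbf u$ for every bounded, coordinatewise nondecreasing $f$. Then MKF($c$)+ has $\mathrm{FDR}_m\le q_m/c$.*

The proof combines the rank argument used for conformal p-values (Bates et al., 2023) with the self-consistency argument of Blanchard and Roquain (2008).

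*Proof.* Increasing any statistic preserves feasibility and enlarges each $\mathcal S(\mathbf t)$. Hence $R_m$ is nondecreasing in $(\mathbf U,\mathbf Y)$, and its law given $\mathbf U=\mathbf u$ is stochastically nondecreasing in $\mathbf u$. By the quantile transform we may write $R_m=r(\mathbf U,\omega)$, where $\omega$ is independent of $\mathbf U$ and $r$ is nondecreasing in its first argument.

Let $K_g=1+|\{h:U_h\le-U_g\}|$. By (1), a selected null group has $U_g>0$ and $K_g\le\alpha_mR_m$. Thus
$$\mathrm{FDR}_m\le\sum_{g\in\mathcal H_0^m}\mathbb E\left[\frac{\mathbf 1\{U_g>0,\ K_g\le\alpha_mR_m\}}{R_m}\right]. \tag{5}$$

Fix $g$. Condition on $\omega$ and on the signs of $\mathbf U$, with $U_g>0$ and $\nu$ entries negative. Condition also on the other positive entries, on the relative order of the negative entries, and on the unordered set formed by $U_g$ and the $\nu$ negative magnitudes.

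Then $K_g$ is uniform on $\{1,\dots,\nu+1\}$ and determines $\mathbf U$. Raising $K_g$ by one lowers $U_g$ and lowers one negative entry. So $R_m$ is a nonincreasing function $r_K$ of $K=K_g$.

If $k$ is the largest value with $k\le\alpha_mr_k$, then $\sum_{K\le k}1/r_K\le k/r_k\le\alpha_m$. If there is no such value, the term vanishes. Hence the $g$th term of (5) has conditional expectation at most $\alpha_m/(\nu+1)$. With $n=|\mathcal H_0^m|$ and $\nu\sim\mathrm{Bin}(n,1/2)$, we obtain
$$\mathrm{FDR}_m\le\alpha_m\,\mathbb E\frac{n-\nu}{\nu+1}=\alpha_m(1-2^{-n}).\qquad∎$$

**Orthonormal designs.** Use the standard statistics with one knockoff matrix for all layers. The single-variable statistics are independent, and the null ones are identically distributed. Each group statistic equals the statistic of largest magnitude among its members, which is a nondecreasing function of them. So MKF(1)+ controls the FDR in the single-variable layer, whatever the other partitions are.

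**Arbitrary designs.** In the model of Section 2.2, take single-variable knockoffs with $\mathbf X^T\widetilde{\mathbf X}=\boldsymbol\Sigma-\mathrm{diag}(s)$ and all $s_j>0$. The variables
$$D_j=(\mathbf x_j-\widetilde{\mathbf x}_j)^T\mathbf y/\sqrt{2s_j}$$
are independent normals with a common variance, and the null ones are centered. They are independent of $(\mathbf X+\widetilde{\mathbf X})^T\mathbf y$ (see Li and Fithian, 2021). Compute any nonzero weights $w_j$ from the latter vector, and set
$$W_g^m=\sum_{j\in g}w_jD_j\Big/\Big(\sum_{j\in g}w_j^2\Big)^{1/2}.$$

Given the weights, these statistics are jointly normal with nonnegative covariances, and the null ones in each layer are i.i.d. and centered. The regression coefficients of $\mathbf Y$ on $\mathbf U$ are therefore nonnegative, and Theorem 3 applies conditionally. With these statistics, MKF(1)+ controls the FDR in every layer, for every such design and all partitions.

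## 5. Conclusions

Formula (3) is the exact worst-case error rate of the MKF, both under the sign-flip property and for the standard lasso implementation. Omitting the multiplier can nearly double the FDR. Our extremal designs are artificial and nearly collinear, so they do not conflict with the published simulations. They show that a guarantee without the multiplier needs a further assumption, such as that of Theorem 3.

**Extensions.** We have not determined the worst case when the partitions are nested and, at the same time, the statistics are the standard ones. We have also not studied the power of the weighted statistics of Section 4.

## Appendix A. Proof of Lemma 1

The construction has two ideas. First, when $\gamma<1$ the Gram matrix of $[\mathbf X\ \widetilde{\mathbf X}]$ is singular, a degeneracy whose effect on power was studied by Spector and Janson (2022). We use it to tie each null sign in layer 1 to the signs of certain least squares coefficients, however the knockoffs are chosen. Second, for small $\lambda$ the lasso residual has correlation $\pm\lambda$ with the corresponding columns, according to those signs. Columns that enter very late can therefore read the signs.

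### A.1. Facts about knockoffs and the lasso

Put $\boldsymbol\Delta_j=\mathbf x_j-\widetilde{\mathbf x}_j$. By (2),
$$\mathbf x_i^T\boldsymbol\Delta_j=-\widetilde{\mathbf x}_i^T\boldsymbol\Delta_j=\gamma B_{ij},\qquad\|\boldsymbol\Delta_j\|^2=2\gamma,\qquad\boldsymbol\Delta_j^T\mathbf y\sim N\big(\gamma(\mathbf B\boldsymbol\beta)_j,\,2\gamma\big). \tag{6}$$
In particular, $\boldsymbol\Delta_j$ is orthogonal to all columns and knockoffs outside the group of $j$.

The lasso residual $\mathbf r=\mathbf r(\lambda)$ is the projection of $\mathbf y$ onto the set where $|\mathbf x^T\mathbf r|\le\lambda$ for every column $\mathbf x$ of $[\mathbf X\ \widetilde{\mathbf X}]$ (Tibshirani and Taylor, 2012). It is therefore unique, continuous in $\lambda>0$ and 1-Lipschitz in $\mathbf y$, and $\|\mathbf r\|\le\|\mathbf y\|$.

Call a column *active* if its coefficient is nonzero, and *tight* if $|\mathbf x^T\mathbf r|=\lambda$. An active column is tight, and $\mathbf x^T\mathbf r$ has the sign of its coefficient. Comparison with the zero solution shows that the coefficients have $\ell_1$ norm at most $\|\mathbf y\|^2/(2\lambda)$. We use two consequences, valid for any choice of lasso solutions.

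**(E1)** Suppose $Z=\max(Z_g,\widetilde Z_g)>0$. By continuity, some column or knockoff of group $g$ is tight at $\lambda=Z$. If only one is tight, the others are inactive near $Z$. Then $W_g=Z$ if the tight column is an original, and $W_g=-Z$ if it is a knockoff.

**(E2)** Suppose the original columns split into mutually orthogonal sets. By (2), the sets remain orthogonal when their knockoffs are added, so the lasso separates. The first entry in each set occurs at the maximum of $|\mathbf x^T\mathbf y|$ over its columns and knockoffs.

### A.2. The model

Let $J=\sum_\tau L(\tau)$ and take $p\ge J+3$. Let $\tau_1,\dots,\tau_J$ list each $\tau\in\{\pm1\}^n$ exactly $L(\tau)$ times. Put $\tau_i=0$ for $J<i\le p+H$.

We choose $p$ large. Given $H$, we then choose $\eta$ small, then $\Lambda$ large, and finally $\varepsilon$ small. Each probabilistic assertion below holds with probability as close to 1 as desired under this order of choices, uniformly over the knockoffs.

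**Base columns.** Let $\mathbf C$ be the Gram matrix of
$$\mathbf f,\quad(\mathbf f+\mathbf e_1)/\sqrt2,\quad\dots,\quad(\mathbf f+\mathbf e_p)/\sqrt2,$$
where $\mathbf f$ is a unit vector and the $\mathbf e_i$ are the unit vertices of a centered regular simplex orthogonal to $\mathbf f$. Its kernel is spanned by the unit vector
$$\mathbf w=(p,-\sqrt2,\dots,-\sqrt2)\big/\sqrt{p^2+2p}.$$

The base design $\mathbf X_0$ consists of the following mutually orthogonal pieces:

- blocks $(\mathbf f_g,\mathbf z_{g1},\dots,\mathbf z_{gp})$ for $g\le n+1$, each with Gram matrix $(1-\eta)\mathbf C+\eta\mathbf I$;
- unit columns $\mathbf s_i$ and $\mathbf s_i'$ for $i\le p+H$, called *anchors*;
- unit columns $\mathbf v_{g\ell}$ for $g\le n$ and $\ell\le H$.

The smallest eigenvalue of $\mathbf X_0^T\mathbf X_0$ is $\eta$.

**Base coefficients.** The vector $\boldsymbol\beta^0$ is $\Lambda$ times a fixed vector. It is positive on the anchors and zero on the $\mathbf v_{g\ell}$. On each block it is a positive multiple of the vector with entry 1 on the last three columns and 0 elsewhere, except that in block $n+1$ the entry on $\mathbf f_{n+1}$ is $-1/4$.

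Call $\mathbf x^T\mathbf X_0\boldsymbol\beta^0$ the *score* of a column $\mathbf x$. At $\eta=0$, the column $\mathbf f_g$ has positive score and strictly the largest absolute score in its block, because
$$3/\sqrt2>2\qquad\text{and}\qquad3/\sqrt2-1/4>2-1/(4\sqrt2).$$
Choose the coefficients so that, at $\eta=0$, the anchors and the $\mathbf f_g$ have distinct scores, decreasing in the order
$$\mathbf s_1;\quad\text{the other anchors with }i\le p;\quad\mathbf f_1,\dots,\mathbf f_{n+1};\quad\mathbf s_i'\ (i>p);\quad\mathbf s_i\ (i>p). \tag{7}$$
These strict comparisons persist for small $\eta$.

**Late columns.** Put $\delta=1/(20n)$ and $\theta=\delta/4$. Let
$$\mathbf h_i=\frac1{\nu_i}\Big((1-n\delta)\mathbf s_i-\mathbf s_i'-\delta\sum_{g\le n}\tau_{ig}\mathbf z_{gi}\Big),$$
where the sum is absent if $\tau_i=0$ and $\nu_i$ makes $\mathbf h_i$ a unit vector. Then $1.37<\nu_i<2$. For any vector $\mathbf r$,
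$$\mathbf s_i^T\mathbf r,\ \mathbf s_i'^T\mathbf r\in[0,\lambda]\ \text{ and }\ |\mathbf z_{gi}^T\mathbf r|\le\lambda\text{ whenever }\tau_{ig}\ne0\quad\Longrightarrow\quad|\mathbf h_i^T\mathbf r|\le0.77\lambda. \tag{8}$$

Take new orthonormal directions $\mathbf e_i^\pm$, orthogonal to the base columns, and add the *late columns*
$$\mathbf x_i^\pm=\sqrt{1-\varepsilon^2}\,\mathbf h_i+\varepsilon\mathbf e_i^\pm,\qquad i\le p+H.$$
Finally add two unit columns $\mathbf v_0,\mathbf v_0'$, orthogonal to all the others, with inner product $1-\varepsilon^3$. The resulting $N$ columns are linearly independent, and we place them in $\mathbb R^{2N}$.

**The mean.** Define $\boldsymbol\beta$ by
$$\mathbf X\boldsymbol\beta=\mathbf X_0\boldsymbol\beta^0+\varepsilon^{-3/4}\sum_i\big((\theta+1)\mathbf e_i^++(\theta-1)\mathbf e_i^-\big). \tag{9}$$
The coefficient of $\mathbf x_i^\pm$ is $(\theta\pm1)\varepsilon^{-7/4}$. Among the base columns, only those appearing in some $\mathbf h_i$ have their coefficients changed from $\boldsymbol\beta^0$. As $\varepsilon\to0$,
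$$\beta_{\mathbf s_i}\asymp-\varepsilon^{-7/4},\qquad\beta_{\mathbf s_i'}\asymp\varepsilon^{-7/4},\qquad\|\mathbf y\|=O_P(\varepsilon^{-3/4}). \tag{10}$$

**The partitions.**

| Layer | Group | Members |
|---|---|---|
| 1 | $G_i$, $i\le p$ | $\mathbf s_i,\mathbf s_i',\mathbf x_i^\pm,\mathbf z_{1i},\dots,\mathbf z_{n+1,i}$ |
| 1 | $F_g$, $g\le n$ | $\mathbf f_g,\mathbf v_{g1},\dots,\mathbf v_{gH}$ |
| 1 | $F_{n+1}$ | $\mathbf f_{n+1},\mathbf v_0,\mathbf v_0'$, and $\mathbf s_i,\mathbf s_i',\mathbf x_i^\pm$ for all $i>p$ |
| 2 | $P_i$, $i\le p$ | $\mathbf x_i^+,\mathbf x_i^-$ |
| 2 | $Q_\ell$, $1\le\ell\le H$ | $\mathbf s'_{p+\ell},\mathbf v_{1\ell},\dots,\mathbf v_{n\ell}$, and also $\mathbf v_0'$ if $\ell=1$ |
| 2 | $Q_0$ | all remaining columns |

The null groups of layer 1 are exactly $F_1,\dots,F_n$.

**The signs.** Let $\mathbf u_g=[\mathbf f_g\ \mathbf z_{g1}\cdots\mathbf z_{gp}]\mathbf w/\sqrt\eta$. These vectors are orthonormal, so the signs $\sigma_g=\mathrm{sgn}(\mathbf u_g^T\boldsymbol\xi)$, $g\le n$, are independent and fair.

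Let $\widehat{\boldsymbol\beta}$ be the least squares coefficient vector of $\mathbf y$ on $\mathbf X_0$. Its law is $N(\boldsymbol\beta^0,(\mathbf X_0^T\mathbf X_0)^{-1})$, which does not depend on $\varepsilon$. On block $g$, the spectral decomposition gives
$$\sqrt\eta\,(\widehat{\boldsymbol\beta}-\boldsymbol\beta^0)=(\mathbf u_g^T\boldsymbol\xi)\,\mathbf w+O_P(\sqrt\eta).$$
Since $\boldsymbol\beta^0$ vanishes on $\mathbf z_{gi}$ for $i\le J$, we have with high probability
$$\mathrm{sgn}\,\widehat\beta_{\mathbf z_{gi}}=-\sigma_g\quad(g\le n,\ i\le J),\qquad\widehat\beta_{\mathbf s}=\mathbf s^T\mathbf y>0\quad\text{for every anchor }\mathbf s. \tag{11}$$

### A.3. The first layer

The number $\gamma$ in (2) depends only on the subspaces spanned by the groups. In layer 1, each such subspace has an orthonormal basis consisting of its base columns and of directions orthogonal to all other groups. Hence $\gamma=2\eta$. By (9), we also have $(\mathbf B\boldsymbol\beta)_j=\beta_j^0$ for every base column $j$.

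Let $\lambda_1$ be half the score of $\mathbf f_{n+1}$, so that $\lambda_1$ is proportional to $\Lambda$. We first show that the late columns and their knockoffs are inactive for $\lambda\ge\lambda_1$. Let $\mathbf r$ be the residual of the lasso with those columns deleted.

In that lasso, each anchor $\mathbf s$ and its knockoff form a separate problem. Without noise, their residual correlations are $\min(\lambda,\beta^0_{\mathbf s})$ and $(1-\gamma)\min(\lambda,\beta^0_{\mathbf s})$. With noise, both therefore lie in $[-\|\boldsymbol\xi\|,\lambda]$. The calculation behind (8) gives
$$|(\mathbf x_i^\pm)^T\mathbf r|\le0.77\lambda+2\|\boldsymbol\xi\|+\varepsilon\|\mathbf y\|<\lambda.$$
The same bound holds for $\widetilde{\mathbf x}_i^\pm$. Indeed, since $\widetilde{\mathbf X}^T\widetilde{\mathbf X}=\boldsymbol\Sigma$, this column is at distance $\varepsilon$ from the corresponding combination of base knockoffs. So $\mathbf r$ is also the residual of the full lasso, and none of the deleted columns is tight.

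For $\lambda\ge\lambda_1$ we can now apply (E2). For a base column $j$, the mean of $\mathbf x_j^T\mathbf y$ is its score, and the mean of $\widetilde{\mathbf x}_j^T\mathbf y$ is smaller by $2\eta\beta_j^0$. For $\mathbf v_0$ and $\mathbf v_0'$ both means are zero. All these variables have variance 1.

Thus the first entry in $G_i$ is made by an anchor or its knockoff. The first entry in $F_g$ is made by $\mathbf f_g$ or its knockoff. The magnitudes are ordered as in (7), and by (E1) each sign is that of the corresponding $\boldsymbol\Delta_j^T\mathbf y$. By (6), for large $\Lambda$ the $G_i$ are positive and $F_{n+1}$ is negative.

For $g\le n$, the sign of $F_g$ is that of $\boldsymbol\Delta_{\mathbf f_g}^T\boldsymbol\xi$. By (6),
$$\frac{\mathbf u_g^T\boldsymbol\Delta_{\mathbf f_g}}{\|\boldsymbol\Delta_{\mathbf f_g}\|}=\frac{2\eta\,w_1/\sqrt\eta}{2\sqrt\eta}=\sqrt{\frac p{p+2}}.$$
So this sign equals $\sigma_g$ with probability tending to 1 as $p\to\infty$, whatever the other parameters are. This proves property 1.

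### A.4. The second layer

We show that $Q_0$ is negative, that $Q_1,\dots,Q_H$ are positive, and that $P_i$ is positive if $\tau_i=\sigma$ and negative otherwise. Properties 2 and 3 then follow from the table. All orders of magnitude below refer to $\varepsilon\to0$ and hold in probability.

The columns $\mathbf v_0$ and $\mathbf v_0'$ now lie in different groups, so $\gamma\le2\varepsilon^3$. Also $\lambda_{\min}(\boldsymbol\Sigma)$ is at least a constant times $\varepsilon^3$, and $\lambda_{\max}(\mathbf B)\le N$. Hence $\gamma\asymp\varepsilon^3$. By (6) and (10), $\boldsymbol\Delta_j^T\mathbf y$ and $\boldsymbol\Delta_j^T\mathbf r$ are $O(\varepsilon^{3/4})$. Moreover,
$$|(\mathbf B\boldsymbol\beta)_j|\asymp\varepsilon^{-7/4}\quad\Longrightarrow\quad\mathrm{sgn}(\boldsymbol\Delta_j^T\mathbf y)=\mathrm{sgn}(\mathbf B\boldsymbol\beta)_j\ \text{ with high probability}, \tag{12}$$
because the ratio of mean to standard deviation then has order $\varepsilon^{-1/4}$.

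**The groups $Q_\ell$.** We have $(\mathbf x_i^\pm)^T\mathbf y=\mathbf h_i^T\mathbf y+o(1)$. By (7) and (8), the first entry of the whole lasso is made by $\mathbf s_1$ or its knockoff. The column $\mathbf s_1$ is orthogonal to the rest of $Q_0$, so $(\mathbf B\boldsymbol\beta)_{\mathbf s_1}=\beta_{\mathbf s_1}$. By (10) and (12), $Q_0$ is negative.

For $i=p+\ell$, the columns $\mathbf s_i,\mathbf s_i',\mathbf x_i^\pm$ are orthogonal to all the others. By (E2), (7) and (8), their first entry is made by $\mathbf s_i'$ or its knockoff, at a penalty of order $\Lambda$. The other members of $Q_\ell$ and their knockoffs enter at penalties at most $\|\boldsymbol\xi\|$. Since $(\mathbf B\boldsymbol\beta)_{\mathbf s_i'}=\beta_{\mathbf s_i'}$, (10) and (12) show that $Q_\ell$ is positive.

**The groups $P_i$.** Let $\mathbf b$ and $\widetilde{\mathbf b}$ be the lasso coefficients of the originals and the knockoffs. Put
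$$\bar{\mathbf b}=\mathbf b+\widetilde{\mathbf b},\qquad\bar{\mathbf r}=\mathbf y-\mathbf X\bar{\mathbf b}.$$
The following estimates are uniform over $\lambda\ge\varepsilon^{1/4}/4$. In that range $\|\widetilde{\mathbf b}\|_1=O(\varepsilon^{-7/4})$, so (2) gives
$$\mathbf X^T\mathbf r-\mathbf X^T\bar{\mathbf r}=\gamma\mathbf B\widetilde{\mathbf b}=O(\varepsilon^{5/4}).$$
Thus $\mathbf x_j^T\bar{\mathbf r}$, $\mathbf x_j^T\mathbf r$ and $\widetilde{\mathbf x}_j^T\mathbf r$ agree up to $o(\lambda)$. In particular,
$$|\mathbf x_j^T\bar{\mathbf r}|\le\lambda+o(\lambda),\qquad\bar b_j\ne0\ \Longrightarrow\ \mathbf x_j^T\bar{\mathbf r}=\lambda\,\mathrm{sgn}(\bar b_j)+o(\lambda). \tag{13}$$

*Step 1: the entry time.* Fix $i\le p$. Suppose that the two columns of $P_i$ and their knockoffs are inactive at $\lambda$. For $\mathbf s\in\{\mathbf s_i,\mathbf s_i'\}$ we then have $\mathbf s^T\bar{\mathbf r}=\mathbf s^T\mathbf y-\bar b_{\mathbf s}$. This is positive, by (11) if $\bar b_{\mathbf s}\le0$ and by (13) otherwise. Also $(\mathbf e_i^\pm)^T\bar{\mathbf r}=(\mathbf e_i^\pm)^T\mathbf y$. By (8) and (9),
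$$(\mathbf x_i^\pm)^T\mathbf r=\mathbf h_i^T\mathbf r+(\theta\pm1)\varepsilon^{1/4}+o(\lambda),\qquad|\mathbf h_i^T\mathbf r|\le0.77\lambda+o(\lambda). \tag{14}$$

At $\lambda=\varepsilon^{1/4}/4$, (14) would give $(\mathbf x_i^+)^T\mathbf r>\lambda$, which is impossible. So $Z=\max(Z_{P_i},\widetilde Z_{P_i})$ is at least $\varepsilon^{1/4}/4$. Now (14) holds for all $\lambda>Z$, and by continuity at $\lambda=Z$. Some column or knockoff of $P_i$ is tight there, which forces $Z\le5\varepsilon^{1/4}$.

*Step 2: reading the signs.* Take $\lambda\in(Z,2Z)$. By (13),
$$(\mathbf X_0^T\mathbf X_0)^{-1}\mathbf X_0^T\bar{\mathbf r}=O(\varepsilon^{1/4}).$$
Let $j$ be a base column appearing in $\mathbf h_i$. It appears in no other $\mathbf h_{i'}$, and $P_i$ is inactive. So the $j$th coordinate of the last display is $\widehat\beta_j-\bar b_j$. It follows that $\bar b_j$ has the sign of $\widehat\beta_j$. By (11) and (13),
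$$\mathbf h_i^T\mathbf r=\omega_i\lambda+o(\lambda),\qquad\omega_i=\frac{\delta\,(\langle\tau_i,\sigma\rangle-n)}{\nu_i}.$$
This too extends to $\lambda=Z$. If $\tau_i=\sigma$ then $\omega_i=0$. Otherwise $\omega_i\le-\delta/2=-2\theta$.

*Step 3: the tight column.* Put $\zeta=\varepsilon^{1/4}/Z\ge1/5$. At $\lambda=Z$, (14) becomes
$$(\mathbf x_i^\pm)^T\mathbf r/Z=(\omega_i+\theta\zeta)\pm\zeta+o(1).$$
Both left sides lie in $[-1,1]$, so $\zeta\le1+o(1)$.

- If $\tau_i=\sigma$, then $\omega_i+\theta\zeta\ge\theta/5$. Only $\mathbf x_i^+$ or its knockoff can be tight, and both have positive correlation with $\mathbf r$.
- If $\tau_i\ne\sigma$, then $\omega_i+\theta\zeta\le-\theta+o(1)$. Only $\mathbf x_i^-$ or its knockoff can be tight, and both have negative correlation with $\mathbf r$.

Let $j$ be either column of $P_i$. Since $P_i$ is inactive above $Z$, (6) and continuity give $\boldsymbol\Delta_j^T\mathbf r=\boldsymbol\Delta_j^T\mathbf y$ at $\lambda=Z$. We also have $(\mathbf B\boldsymbol\beta)_j=(2\theta+O(\varepsilon^2))\varepsilon^{-7/4}$. By (12), $\mathbf x_j^T\mathbf r>\widetilde{\mathbf x}_j^T\mathbf r$.

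The unique tight column is therefore $\mathbf x_i^+$ in the first case and $\widetilde{\mathbf x}_i^-$ in the second. By (E1), $P_i$ is positive if $\tau_i=\sigma$ and negative otherwise. ∎

## Appendix B. Proof of Theorem 2

Take $a=1$ and $d=0$. For integers $j\ge1$ we have $j/\alpha\le\lceil j/\alpha\rceil\le(1+\alpha)j/\alpha$. Hence
$$\mathbb E\min\Big\{1,\frac{\alpha T}{1+\alpha}\Big\}\le\Phi(\alpha)\le\mathbb E\min\{1,\alpha T\},$$
with equality on the right when $1/\alpha$ is an integer. The mean $\kappa$ is finite by the bound of Katsevich and Sabatti, and $T$ is unbounded. So $\Phi(\alpha)<\kappa\alpha$, and monotone convergence gives $\Phi(\alpha)/\alpha\to\kappa$.

By the law of large numbers, $\varphi_k\to\alpha$ almost surely. Also $\sup_k\varphi_k=1$ whenever the first $\lceil1/\alpha\rceil$ signs are positive. Thus $\Phi(\alpha)>\alpha$.

For (4) we use the exponential martingale of Katsevich and Sabatti, keeping the overshoot exactly. Fix $x>1$, write $\rho=\rho_x$, and put $Y_k=V_k^+-xV_k^-$. Then $T>x$ if and only if $Y_k>x$ for some $k$.

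If the first such $k$ has $V_k^-=j-1$, then $V_k^+=\lfloor jx\rfloor+1$, and so
$$Y_k=x+1-(jx-\lfloor jx\rfloor).$$
This event has probability $\pi_j(x)$: the path has $\lfloor jx\rfloor+j$ steps, and $s_i$ records the number of positive signs before the $i$th negative sign.

The process $\rho^{-Y_k}$ is a martingale. It is bounded up to the first crossing, and it tends to zero if no crossing occurs. Optional stopping gives
$$\sum_j\pi_j(x)\,\rho^{\,jx-\lfloor jx\rfloor}=\rho^{x+1}=2\rho-1.$$
Therefore
$$\mathbb P(T>x)=2\rho_x-1+\sum_{j\ge1}\pi_j(x)\big(1-\rho_x^{\,jx-\lfloor jx\rfloor}\big). \tag{15}$$

Since $T\ge1$ almost surely, $\kappa=1+\int_1^\infty\mathbb P(T>x)\,dx$. The function $y=2\rho_x-1$ decreases from 1 to 0, with inverse
$$x(y)=\frac{\log y}{\log\frac{1+y}2}-1.$$
So $\int_1^\infty(2\rho_x-1)\,dx=\int_0^1(x(y)-1)\,dy$, which gives (4). ∎

For the numerical statement at level 0.2, note that
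$$5\,\Phi(0.2)=\kappa-\int_5^\infty\mathbb P(T>x)\,dx.$$
The integral is at least $\int_5^\infty\pi_1(x)\,dx=1/32$. By (15) at integer points, it is at most $\sum_{i\ge5}(2\rho_i-1)<0.035$.

## Appendix C. Proof of Proposition 1

Take $k(\sigma)$ and $L(\sigma)$ from the proof of Theorem 1. Use pairs of variables $\{j,j'\}$ for $j\le n+\max L$, an orthonormal design, and common orthonormal knockoffs orthogonal to it. Set $\beta_j=0$ for $j\le n$, and set every other coefficient equal to $\Lambda$. The variables $D_i=(\mathbf x_i-\widetilde{\mathbf x}_i)^T\mathbf y$ are independent $N(\beta_i,2)$. Put $\sigma_j=\mathrm{sgn}\,D_j$ and $\widehat\sigma_j=\mathrm{sgn}(D_jD_{j'})$ for $j\le n$.

In layer 1, define
$$W^1_j=\begin{cases}(n+2-j)\,\mathrm{sgn}\,D_j,&j\le n,\\(n+2)\,\mathrm{sgn}\,D_j,&j>n,\end{cases}\qquad W^1_{j'}=-\mathrm{sgn}\,D_{j'}.$$
In layer 2, define
$$W^2_{\{j,j'\}}=\begin{cases}2\,\mathrm{sgn}\,D_{j'},&j\le n+L(\widehat\sigma),\\-\mathrm{sgn}\,D_{j'},&\text{otherwise.}\end{cases}$$
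Swapping a pair with its knockoffs leaves $\widehat\sigma$ unchanged. So in either layer, swapping a group changes only the sign of its own statistic, and the statistics are valid.

As $\Lambda\to\infty$, with probability tending to 1 all non-null $D_i$ are positive, and then $\widehat\sigma=\sigma$. If $\sigma$ has a positive entry, take $k=k(\sigma)$ and $\mathbf t=(n+2-k,2)$. Each layer selects $V_k^++L(\sigma)$ groups. The negative counts are $V_k^-$ in layer 1 and 0 in layer 2. Since $q_2\ge q_1$, this threshold is feasible.

No threshold selects more than $L(\sigma)$ non-null variables. As in the proof of Theorem 1(ii), it follows that $V_1/(d+R_1)\ge\max_{j\le n}\varphi_j(\sigma)$ on this event. ∎
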